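# Non-nodal rational curves on general elliptic K3 surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

This note shows that the rational curves on a complex K3 surface need not be nodal, even when the surface is general among those with the same Picard lattice. By a *rational curve* we always mean an integral curve with normalization $\mathbf P^1$.

The question comes from the Yau–Zaslow formula. Beauville [B] showed that this formula counts a rational curve $C$ with multiplicity $e(\bar JC)$, the Euler number of its compactified Jacobian. This number is a product of local invariants $\varepsilon$, one for each branch of $C$ at a singular point. These invariants are positive [F-G-S], and equal to $1$ for a smooth branch.

Since rational curves are rigid, one expects any singularity worse than a node to impose a condition on the surface. Accordingly, all rational curves on a very general polarized K3 surface are conjectured to be nodal ([C1], [D-S], 4.14). Chen proved this for the primitive class [C2].

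The same count of conditions applies to K3 surfaces with any given Picard lattice. We will see that it fails as soon as the Picard number is $2$.

**Theorem.–** a) *A general elliptic K3 surface with a section ($18$ moduli) contains infinitely many rational curves with a tacnode.*

b) *A general elliptic K3 surface with a section and a fibre of type $I_2$ ($17$ moduli) contains a rational curve $C$ one of whose branches is an ordinary cusp. In particular $e(\bar JC)\ge 2$.*

c) *There is a lattice $M$ of rank $5$ such that a very general K3 surface with Picard lattice $M$ ($15$ moduli) contains rational curves $C$ with $e(\bar JC)$ arbitrarily large. More precisely, for infinitely many $N$, and every $k$ prime to $N$ with $1<k<N-1$, it contains a rational curve having a branch with semigroup $\langle k,N-k\rangle$.*

Here "general" refers to a dense Zariski open set, and "very general" to a countable intersection of such sets. The surfaces in a) are those used by Bryan and Leung [B-L] to count curves, and by Chen to prove his theorem.

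The idea is easiest to see in case a). A double cover $S$ of $\mathbf P^1\times\mathbf P^1$ branched in bidegree $(4,4)$ has two genus one fibrations. A nodal fibre $F$ of the first one meets the ramification curve at its node and at two smooth points $y_1,y_2$. Multiplication by an odd integer along the *second* fibration moves $F$ but fixes $y_1$ and $y_2$. The natural map from $S$ to the Jacobian of the *first* fibration then identifies $y_1$ with $y_2$, and makes the two branches tangent.

These maps are described in §1, and a) is proved in §2. For b) we compose four such maps, and choose two integers so as to cancel one Taylor coefficient (§3). For c) we cancel arbitrarily many coefficients by induction (§4).

Producing rational curves by fibrewise multiplication is an idea of Bogomolov and Tschinkel [B-T]. Baltes [Ba] used it to obtain rational curves with many singular points, without determining their type. Nodal rational curves on general K3 surfaces of Picard number $2$ are constructed in [C-G-L]. Cuspidal rational curves are easy to find on special surfaces ([D-S], 4.13); the point here is that they persist on a whole moduli space. The closest analogue we know is due to Knutsen and Lelli-Chiesa [K-L], who found genus $2$ curves with points of multiplicity $3$, $4$ or $6$ on certain general polarized abelian surfaces.

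We do not settle the conjecture for Picard number $1$. Our constructions need genus one fibrations, and say nothing about that case. They show that the conjecture cannot be extended to Picard number $2$, and that for Picard number $5$ the multiplicities are not even bounded.

## 1. Double quadrics

(1.1) Let $G(s,t)$ be a polynomial of bidegree $(4,4)$ defining a smooth curve in $\mathbf P^1\times\mathbf P^1$. Let $S$ be the K3 surface $w^2=G(s,t)$, and $\iota$ the involution $w\mapsto -w$. The functions $t$ and $s$ define genus one fibrations $f$ and $f'$ on $S$.

The Jacobian fibration $J$ of $f$ is an elliptic K3 surface with a section, with the same types of fibres as $f$ ([H], Ch. 11). We will use the rational map
$$\pi:S\dashrightarrow J,\qquad y\mapsto [y-\iota y].$$
For $k$ odd, the formula
$$y\mapsto y+\tfrac{k-1}{2}\,[y-\iota y]$$
defines two rational self-maps of $S$. We call it $a_k$ when it is computed in the fibres of $f$, and $b_k$ when it is computed in those of $f'$.

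Each of these maps is a morphism on the smooth locus of the corresponding fibration. Like any rational map, it transforms a rational curve which it does not contract into a rational curve. We will determine singularities of the image by following parametrized arcs.

(1.2) Let $y$ be a point where $w=0$ and $G_t\ne0$. Then $(s,w)$ are local coordinates at $y$. Integrating at fixed $s$, put
$$\ell(s,w)=\int_0^w \frac{dw}{G_t}.$$
This is an abelian integral on the fibres of $f'$, and it is odd in $w$. Hence near $y$ the map $b_k$ is $(s,\ell)\mapsto(s,k\ell)$.

Now suppose that $x=(0,0,0)$ is a node of the fibre $t=0$. Give $s,w$ weight $1$ and $t$ weight $2$. After rescaling we have
$$G=s^2+t+(\text{terms of weight}\ge3).$$

**Lemma 1.3.–** *There are local coordinates $u=s+w+\cdots$, $v=s-w+\cdots$ at $x$, exchanged by $\iota$, such that $uv$ is a function of $t$ and $du/u$ is a constant multiple of $ds/w$ on each fibre of $f$.*

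*Put $z=u/v$. Along an arc on which $u$ and $v$ both vanish to order $1$, we have*
$$a_k(u,v)=\bigl(uz^{(k-1)/2},\,vz^{-(k-1)/2}\bigr),\qquad \pi(u,v)=(uv,z).$$
*Here $(uv,z)$ are local coordinates on $J$ along the identity component $\mathbf C^*$ of the special fibre, and the zero section is $z=1$.*

*Proof*: By the Morse lemma with parameter, $G=\tilde s^{\,2}+\kappa(t)$, with $\tilde s=s+\cdots$ and $\kappa=t+\cdots$. Put $u_0=\tilde s+w$ and $v_0=\tilde s-w$, so that $u_0v_0=-\kappa(t)$. On the fibres of $f$ we have $du_0/u_0=d\tilde s/w$, hence
$$\frac{ds}{w}=\sum c_{ij}\,u_0^iv_0^j\,\frac{du_0}{u_0},\qquad c_{ij}=c_{ji},\quad c_{00}=1 .$$
Set
$$\lambda=\sum_i c_{ii}(u_0v_0)^i,\qquad \theta=\sum_{i\ne j}\frac{c_{ij}}{i-j}\,u_0^iv_0^j .$$
Then $u=u_0e^{\theta/\lambda}$ and $v=v_0e^{-\theta/\lambda}$ have the required properties.

The exponential of $\int ds/(\lambda w)$ identifies the Jacobian of a nearby fibre with $\mathbf C^*/q^{\mathbf Z}$; this is the Tate uniformization of $J$. The difference of two points $y,y'$ of that fibre close to $x$ is represented by $u(y)/u(y')$. In particular $[y-\iota y]$ is represented by $z$, and both formulas follow. ∎

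The stated properties determine $u,v$ up to a common factor depending only on $t$. This factor does not affect the formulas.

**Lemma 1.4.–** *Up to scalars and automorphisms of $\mathbf P^1\times\mathbf P^1$, only countably many polynomials $G$ give the same elliptic surface $J$.*

*Proof*: The fibration $f$ has a divisor of degree $2$ on its fibres. It therefore defines a $2$-torsion element of the Tate–Shafarevich group of $J$. This group is isomorphic to $\mathrm{Br}(J)$ ([H], Ch. 11), whose $2$-torsion is finite. So there are finitely many possibilities for $(S,f)$. Each $S$ has countably many genus one fibrations, and the pair $(f,f')$ determines the branch curve. ∎

Thus a family of polynomials $G$ with $d$ moduli gives a family of surfaces $J$ with $d$ moduli.

## 2. Tacnodes in Picard number 2

(2.1) Assume that
$$G(s,0)=(s-s_0)^2(s-s_1)(s-s_2),$$
with $s_0,s_1,s_2$ distinct. The fibre $F=\{t=0\}$ is then a rational curve with one node $x$. Put $y_i=(s_i,0,0)$ for $i=1,2$.

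The quartic $G_t(s,0)$ is arbitrary. For $G$ general it does not vanish at the $s_i$, and the two numbers
$$c_i=\frac{G_s(s_i,0)^2}{16\,G_t(s_i,0)}\qquad(i=1,2)$$
are distinct. Let $o\in J$ be the origin of the fibre $t=0$.

**Proposition 2.2.–** *For every odd $m\ge3$, the rational curve $C_m=\pi(b_m(F))\subset J$ has a tacnode at $o$. Infinitely many of the curves $C_m$ are distinct.*

*Proof*: Let $\nu:\mathbf P^1\to J$ be the map induced by $\pi\circ b_m$ on the normalization of $F$. We first determine $\nu^{-1}(o)$.

The map $\pi$ is a morphism along $F\smallsetminus\{x\}$, and the only points of this set that it sends to $o$ are $y_1$ and $y_2$. Since $b_m$ preserves $s$, a point of $\nu^{-1}(o)$ must lie above $x$, $y_1$ or $y_2$.

In the coordinates of Lemma 1.3, the branches of $F$ at $x$ have slopes $w/s=\pm1$. By (1.2) their images under $b_m$ have slopes $\pm m$. So $\nu$ sends the two points above $x$ to the points $z=(1\pm m)/(1\mp m)$, which are different from $o$. On the other hand $b_m$ fixes $y_1$ and $y_2$. Hence $\nu^{-1}(o)=\{y_1,y_2\}$.

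Near $o$ we use the coordinates $(t,h)$, where $h$ is the abelian integral of $ds/w$. Near $y_i$ we parametrize $F$ by $w=r$, so that $G(s,0)=r^2$. In what follows the derivatives of $G$ are evaluated at $(s_i,0)$.

By (1.2), the image of this arc under $b_m$ has the same $s$, and has $w=mr+O(r^2)$. The equation $w^2=G(s,t)$ then gives
$$t=\frac{m^2-1}{G_t}\,r^2+O(r^3).$$
On the fibres of $f$ we have $ds/w=2\,dw/G_s$. Integrating from $\iota y$ to $y$, we find that the image under $\pi$ has
$$h=\frac{4m}{G_s}\,r+O(r^2).$$

Thus $C_m$ has exactly two branches at $o$, both smooth, with equations
$$t=(1-m^{-2})\,c_i\,h^2+O(h^3)\qquad(i=1,2).$$
Since $c_1\ne c_2$, they form a tacnode. As $m$ varies we obtain infinitely many different branches at $o$, hence infinitely many curves. ∎

(2.3) A general $G$ can be put in the form (2.1), so these polynomials have $25-7=18$ moduli. Elliptic K3 surfaces with a section form an irreducible family with $18$ moduli, as their Weierstrass equations show. By Lemma 1.4 the surfaces $J$ fill a dense constructible subset of this family. This proves part a) of the Theorem.

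## 3. Cusps in Picard number 3

(3.1) A tacnode has smooth branches, so it does not change $e(\bar JC)$. To obtain a singular branch we take
$$G=s^2+\sum_{0\le i\le4,\ 1\le j\le4}g_{ij}\,s^it^j,\qquad g_{01}=1 .$$
For general $g_{ij}$ the branch curve is smooth. The fibre $t=0$ is of type $I_2$, with components $O=\{w=-s\}$ and $P=\{w=s\}$.

These two curves are sections of $f'$, and both pass through $x=(0,0,0)$. For $m$ odd and $n$ even we can therefore define, in the fibres of $f'$,
$$\mu_{m,n}(y)=b_m(y)+\tfrac n2\,[P-O].$$
Near $x$, with the notation of (1.2), this map is
$$(s,\ell)\mapsto\bigl(s,\ m\ell+n\,\ell(s,s)\bigr).$$

**Proposition 3.2.–** *Put $m=615\cdot7^3$ and $n=-271134$. For general $g_{ij}$, the rational curve*
$$C=\pi\circ\mu_{m,n}\circ a_3\circ b_3\,(P)\ \subset J$$
*has a branch which is an ordinary cusp.*

*Proof*: (3.2.1) We follow the arc of $P$ at $x$. With the coordinates of Lemma 1.3, put
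$$X=\frac{u+v}2=s+\cdots,\qquad Y=\frac{u-v}2=w+\cdots,\qquad \zeta=\frac YX .$$
Then $z=(1+\zeta)/(1-\zeta)$, and the map $a_3(u,v)=(u^2/v,\,v^2/u)$ becomes
$$\zeta'=\zeta\,\frac{3+\zeta^2}{1+3\zeta^2},\qquad X'=X\,\frac{1+3\zeta^2}{1-\zeta^2}.$$
At $\zeta=3$ this gives
$$\zeta'=\frac97,\qquad \frac{d\zeta'}{d\zeta}=\frac{12}{49},\qquad \frac{X'}X=-\frac72. \tag{3.2 a}$$

Under $b_3$, $a_3$ and $\mu_{m,n}$ the slope of our arc thus becomes successively $3$, $9/7$ and $9m/7+n=81$. None of these slopes is $\pm1$, so Lemma 1.3 applies at each stage.

On the last arc we take as parameter a square root $r$ of $Y^2-X^2=-uv$, and write
$$\zeta=81+e_1r+e_2r^2+e_3r^3+\cdots .$$
Its image under $\pi$ is $\bigl(-r^2,\ (1+\zeta)/(1-\zeta)\bigr)$. This is an ordinary cusp if $e_1=0$ and $e_3\ne0$.

(3.2.2) All the operations used to compute the $e_d$ are formal. They make sense for arbitrary $g_{ij}$, whether or not the branch curve is smooth, and they express the $e_d$ as polynomials in the $g_{ij}$. They are also compatible with the weighted rescaling of $(s,w,t)$. Hence $e_d$ is homogeneous of weight $d$ when $g_{ij}$ is given weight $i+2j-2$.

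In particular $e_1$ is a multiple of $g_{11}$. It is enough to show that this multiple is zero, and that the coefficient of $g_{31}$ in $e_3$ is not. To compute these two numbers we may take
$$G=s^2+t+\alpha\,s^dt\qquad(d=1\text{ or }3),$$
and work modulo $\alpha^2$.

(3.2.3) For this $G$, the derivative $G_t$ depends only on $s$. So $\mu_{m,n}$ is the map $(s,w)\mapsto(s,mw+ns)$, and $b_3$ is $(s,w)\mapsto(s,3w)$. For $X$ and $Y$ we can take
$$\begin{aligned}
d=1:&\qquad X=s+\tfrac12\alpha t,& Y&=w;\\
d=3:&\qquad X=s-\tfrac12\alpha t(s^2+2t),& Y&=w(1-\alpha st).
\end{aligned}$$
Indeed in both cases $Y^2-X^2=t$, and $du/u=dX/Y=ds/w$ at fixed $t$.

By homogeneity, each of our arcs has an equation $w=\xi s+\alpha\eta s^{d+1}$. On it we have $t\equiv(\xi^2-1)s^2$ modulo $\alpha$. Substituting, we get
$$\zeta=\xi+\alpha\,\delta X^d,\qquad \delta=\eta+p_d(\xi),$$
where
$$p_1(\xi)=-\tfrac12\,\xi(\xi^2-1),\qquad p_3(\xi)=\tfrac12\,\xi(\xi^2-1)(2\xi^2-3).$$

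The arc $b_3(P)$ has $\xi=3$ and $\eta=0$. By (3.2 a), the map $a_3$ multiplies $\delta$ by $\frac{12}{49}(-\frac27)^d$. The map $\mu_{m,n}$ multiplies $\eta$ by $m$. We obtain the following values:

| after | $\xi$ | $\eta$ ($d=1$) | $\delta$ ($d=1$) | $\eta$ ($d=3$) | $\delta$ ($d=3$) |
|---|---|---|---|---|---|
| $b_3$ | $3$ | $0$ | $-12$ | $0$ | $180$ |
| $a_3$ | $9/7$ | $432/7^3$ | $288/7^3$ | $-19440/7^5$ | $-17280/7^5$ |
| $\mu_{m,n}$ | $81$ | $265680$ | $0$ | $-615\cdot19440/7^2$ | $\ne0$ |

In the last line, $\delta$ vanishes for $d=1$ because $p_1(81)=-265680$. It does not vanish for $d=3$, because $p_3(81)$ is an integer and $\eta$ is not. Thus $e_1=0$ identically, and $e_3$ is a non-zero polynomial. ∎

(3.3) The polynomials (3.1) depend on $19$ coefficients. Their form is preserved by the two-dimensional group of substitutions $(s,t)\mapsto\bigl(\lambda s,\lambda^2t/(1+\lambda' t)\bigr)$, so they have $17$ moduli.

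Elliptic K3 surfaces with a section and a fibre of type $I_2$ have equations
$$y^2=x^3+A_4(t)x^2+tA_7(t)x+t^2A_{10}(t),\qquad \deg A_i\le i .$$
They form an irreducible family with $17$ moduli. Part b) of the Theorem now follows from Lemma 1.4, and from the value $\varepsilon=2$ for an ordinary cusp [B].

## 4. Unbounded multiplicities in Picard number 5

(4.1) Let $\Lambda$ be the even lattice $\mathbf Z^3$ with quadratic form
$$6(a^2+ab+b^2)-2ac+4c^2 .$$
This form is at least $\frac92a^2-2ac+4c^2\ge\frac{34}9c^2$, and it is at least $6$ on non-zero vectors with $c=0$. So $\Lambda$ is positive definite and has no vector of norm $2$.

Put $M=U\oplus\Lambda(-1)$, where $U$ is the hyperbolic plane. This lattice embeds primitively in the K3 lattice [M], so it is the Picard lattice of the very general member $S$ of a family with $15$ moduli.

By the theory of Mordell–Weil lattices [S-S], $S$ has an elliptic fibration $\varphi$ with a zero section $O$, with irreducible fibres, and with Mordell–Weil lattice $\Lambda$. Two distinct sections satisfy $A\cdot B=\frac12\|A-B\|^2-2$. We denote by $F$ the class of a fibre.

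Let $P,Q,T$ be the sections $(1,0,0)$, $(0,1,0)$, $(1,0,1)$. Then
$$O\cdot P=O\cdot Q=P\cdot Q=1,\qquad T\cdot O=T\cdot Q=2,\qquad T\cdot P=0 .$$
The divisors $O+T$ and $O+P+Q$ are reduced, connected, nef and of square $0$. They are therefore fibres of two further genus one fibrations, $\psi$ and $\chi$.

The curve $P$ is a section of $\psi$. The divisor $T-F$ has degree $1$ on the fibres of $\chi$, so $\chi$ has a section too.

**Lemma 4.2.–** *For $S$ very general, the fibre $O+P+Q$ of $\chi$ is of type $I_3$.*

*Proof*: Otherwise it is of type IV, and $S$ has an equation
$$y^2=x^3+t^2A_6(t)x+t^2A_{10}(t).$$
These equations form an irreducible family with $15$ moduli. It suffices to show that its very general member has Picard number at most $4$. The members with Picard number $5$ then lie in countably many families with at most $14$ moduli.

The subfamily $A_6=0$ has $8$ moduli. Its members carry an automorphism of order $3$ acting non-trivially on the holomorphic $2$-form. If $\rho$ is their very general Picard number, their periods lie in an eigenspace of dimension $(22-\rho)/2$. The Torelli theorem gives $8\le(22-\rho)/2-1$, that is $\rho\le4$. Since the Picard number can only increase under specialization, the Lemma follows. ∎

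(4.3) Let $x$ be the point $O\cap P$. We use two systems of local coordinates at $x$.

The first is $(s,w)$, where $s$ is a coordinate on the base of $\varphi$ and $w$ is an abelian integral from $O$ along its fibres. We normalize $w$ so that $P=\{w=s\}$.

The second is $(a,b)$, where $b$ is a coordinate on the base of $\psi$ and $a$ is an abelian integral from $P$ along its fibres. Thus $O=\{b=0\}=\{w=0\}$ and $P=\{a=0\}$. We scale $a$ and $b$ so that
$$s=a+b+\cdots,\qquad w=b\,(1+\cdots).$$

Let $\tau$ be translation by $P$ and $E_m$ multiplication by $m$, both for $\varphi$. Let $D_n$ be multiplication by $n$ for $\psi$, with zero section $P$. Near $x$,
$$\tau(s,w)=(s,w+s),\qquad E_m(s,w)=(s,mw),\qquad D_n(a,b)=(na,b).$$

Let $\Gamma$ be the monoid generated by $\tau^{\pm1}$ and by the $E_m$ and $D_n$ for all non-zero integers $m,n$. Its elements are rational self-maps of $S$ which fix $x$ and are local isomorphisms there. Their differentials at $x$ have rational matrices.

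For $\gamma\in\Gamma$, the image under $\gamma$ of the germ of $O$ at $x$ is a smooth branch of a rational curve. We denote this germ by $\gamma(O)$, and its intersection multiplicity with $O$ by $j(\gamma)\in\{1,2,\dots,\infty\}$.

**Lemma 4.4.–** *There exists $\gamma\in\Gamma$ with $2\le j(\gamma)<\infty$.*

*Proof*: The map $\sigma=D_{-1}$ is an automorphism of $S$ preserving $O$ and $P$. Put $\gamma=\tau^{-1}E_3\,\sigma\,\tau^{-1}$. Under these four maps the slope $w/s$ of $O$ becomes successively $-1$, $\frac13$, $1$ and $0$. Hence $j(\gamma)\ge2$.

Let $P^-$ be the section $\tau^{-1}(O)$. If $j(\gamma)=\infty$, then $E_3$ maps the curve $\sigma P^-$ onto $P$, so $\sigma P^-\cdot F\le9$.

The divisor $P^-+P-2O$ is equivalent to a multiple of $F$. Intersecting with $O$ shows that this multiple is $6F$. Therefore
$$\sigma P^-\cdot F=(2O-P+6\,\sigma F)\cdot F=1+6\,\sigma F\cdot F .$$
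Now $\sigma$ does not preserve the tangent line $ds=0$ at $x$, so it does not preserve the fibration $\varphi$. A general fibre in $|\sigma F|$ is thus a genus one curve dominating the base of $\varphi$, and $\sigma F\cdot F\ge2$. This gives $\sigma P^-\cdot F\ge13$, a contradiction. ∎

**Proposition 4.5.–** *The function $j$ takes arbitrarily large finite values on $\Gamma$.*

*Proof*: Let $\gamma\in\Gamma$ with $2\le j=j(\gamma)<\infty$. We will find $m,n$ such that $\gamma'=\gamma D_nE_m\gamma$ satisfies $j<j(\gamma')<\infty$. With Lemma 4.4 this proves the Proposition.

(4.5.1) The germ $B=\gamma(O)$ has an equation $b=\kappa a^j+\cdots$, with $\kappa\ne0$. The differential of $\gamma$ acts on $T_xO$ and on $T_xS/T_xO$ by non-zero rational numbers $\lambda$ and $\mu$. So $\gamma$ transforms a germ $b=\kappa'a^j+\cdots$ into a germ
$$b=(\kappa+\mu\lambda^{-j}\kappa')\,a^j+\cdots .$$
For the germ $D_nE_m(B)$ we have $\kappa'=mn^{-j}\kappa$.

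Choose non-zero integers $m_0,n_0$ with $m_0n_0^{-j}=-\lambda^j/\mu$. For any integer $l\ge1$, put
$$m=m_0l^j,\qquad n=n_0l .$$
Then the coefficient of $a^j$ in the equation of $\gamma'(O)$ vanishes, so $j(\gamma')>j$.

(4.5.2) It remains to choose $l$ so that $D_nE_m(B)$ differs from the fixed germ $\gamma^{-1}(O)$. Write $B$ as $w=g(s)$, with $g(s)=\kappa s^j+\cdots$. Write the change of coordinates as
$$w=b\,W(a,b),\qquad s=s_0(a)+b\,V(a,b),$$
with $W(0,0)=V(0,0)=1$ and $s_0(a)=a+\cdots$.

On $E_m(B)$ we have $w=m\,g(s)$ and $b=m\kappa a^j+\cdots$. Expanding modulo $a^{2j}$ gives
$$b\,W(a,0)\equiv m\,g(s_0(a))+j\kappa^2m^2a^{2j-1}.$$
The coefficient of $a^{2j-1}$ in the equation of $E_m(B)$ is therefore $cm+j\kappa^2m^2$, with $c$ independent of $m$. For $D_nE_m(B)$ it is
$$\frac{cm+j\kappa^2m^2}{n^{2j-1}}=\frac{cm_0\,l^{1-j}+j\kappa^2m_0^2\,l}{n_0^{2j-1}} .$$
This tends to infinity with $l$, so any large $l$ will do. ∎

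The third fibration now turns tangency into singularity.

**Proposition 4.6.–** *Assume that $O+P+Q$ is of type $I_3$. Let $\gamma\in\Gamma$ with $N=j(\gamma)+1$ finite, and let $k$ be prime to $N$, with $1<k<N-1$. Multiplication by $k$ in the fibres of $\chi$ transforms $\gamma(O)$ into a branch with semigroup $\langle k,N-k\rangle$.*

*Proof*: Near the fibre $O+P+Q$, the fibration $\chi$ is the Tate curve $\mathbf C^*/t^{3\mathbf Z}$ for a suitable coordinate $t$ on the base. If $z$ is the coordinate of $\mathbf C^*$, the three nodes are the origins of the charts
$$(u_i,v_i)=(z/t^i,\ t^{i+1}/z),\qquad i\in\mathbf Z/3 .$$

The point $x$ is one of these nodes, and the two axes there are $O$ and $P$. The branch $\gamma(O)$ is transversal to $P$ and meets $O$ with multiplicity $N-1$. Replacing $z$ by $z^{-1}$ if necessary, we may assume that $u_i$ and $v_i$ have orders $1$ and $N-1$ on it. Then $t$ has order $N$ and $z$ has order $iN+1$.

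Multiplication by $k$ replaces $z$ by $z^k$. In the chart of index $ki$, the coordinates of the image arc thus have orders $k$ and $N-k$. These integers are coprime, so the arc is the normalization of a branch with semigroup $\langle k,N-k\rangle$. ∎

(4.7) For a branch with this semigroup one has
$$\varepsilon=\frac1N\binom Nk\ \ge\ \frac{N-1}2 .$$
The equality is due to Beauville [B] for the monomial branch, and to Piontkowski [P] in general. The other branches contribute factors at least $1$ to $e(\bar JC)$ [F-G-S].

Admissible values of $k$ exist for every $N\ge7$. Hence Lemma 4.2 and Propositions 4.5 and 4.6 prove part c) of the Theorem.
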